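\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\sgn}{sgn}

\title[Nodal solutions without a Pohozaev condition]{Nodal solutions of sub-cubic quasilinear Schr\"odinger equations without a Pohozaev condition on the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study radial solutions of
\[-\Delta u+V(x)u-u\Delta(u^2)=g(u),\qquad x\in\R^N,\ N\ge2,\]
where $V$ is continuous, bounded and radial, and $g$ may be sub-cubic. If $V$ oscillates slowly at infinity, we obtain for every $k$ two solutions with exactly $k$ nodes. The potential need not be differentiable, and $g$ need not be odd or satisfy the Ambrosetti--Rabinowitz condition. Without slow oscillation, the same holds for almost every dilation of $V$. For $g(u)=|u|^{p-2}u$ with $2<p<4$, a least energy radial sign-changing solution exists if $\limsup_{r\to\infty}rV'/V<2(p-2)/(4-p)$, and this constant is optimal. The proofs combine a minimax scheme that keeps track of sign changes with an a priori estimate in which the number of nodes replaces the usual hypothesis on $(\nabla V(x),x)$.
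\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns sign-changing solutions of the quasilinear Schr\"odinger equation
\begin{equation}\label{P}
-\Delta u+V(x)u-u\Delta(u^2)=g(u),\qquad x\in\R^N,
\end{equation}
where $N\ge2$. The equation describes standing waves in a model of superfluid films \cite{Ku}. With $G(t)=\int_0^tg$, its energy is
\[\mathcal J(u)=\int_{\R^N}\Bigl[\frac12(1+2u^2)|\nabla u|^2+\frac12V(x)u^2-G(u)\Bigr]dx.\]

When $g$ grows at least cubically, the Nehari method is available. For $g(u)=|u|^{p-2}u$, Liu, Wang and Wang \cite{LWW} found a least energy sign-changing solution if $p\ge4$, and Deng, Peng and Wang \cite{DPW} found solutions with $k$ nodes if $p>4$. Zhang, Meng and Zhang \cite{ZMZ} treated asymptotically cubic $g$ with $g(t)/t^3$ monotone on each half-line.

For $2<p<4$ the quartic term in $\mathcal J$ dominates along rays, and bounds are usually drawn from the Pohozaev identity. Ruiz and Siciliano \cite{RS} obtained ground states in this way. Bao and Han \cite{BH} obtained radial solutions with arbitrarily many sign changes for pure powers by constrained minimization. Our starting point is the work of Zhang, Liu, Tang and Zhang \cite{ZLTZ}. They take $N=3$ and a subcritical $g$ with $g(t)=o(t)$ at $0$, and assume
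\begin{itemize}
\item[$(V_1)$] $V$ is continuous, bounded and radial, and $\inf V>0$;
\item[$(V')$] $V$ is weakly differentiable, $(\nabla V,x)\in L^\infty\cup L^{3/2}$, and $(\nabla V,x)\le\frac{\mu-2}{\mu}V$ a.e.;
\item[$(AR)$] $g(t)t\ge\mu G(t)>0$ for $t\ne0$, where $2<\mu\le4$.
\end{itemize}
Their Theorem 1.1 gives a solution of least energy among radial sign-changing solutions and, if $g$ is odd, infinitely many sign-changing solutions. It does not determine the number of nodes. Further results are due to Jing and Liu \cite{JL1,JL2}; in \cite{JL2} they obtain nodal solutions for locally superlinear nonlinearities by perturbation and a descending flow. For autonomous equations, nodal solutions can also be found by ODE methods \cite{JK,MTW,CGY}.

Thus nodal solutions in the sub-cubic range are not new in themselves. As far as we know, however, the results for nonconstant $V$ that involve no small or large parameter all restrict $(\nabla V,x)$. We ask whether such a restriction is needed. The answer is no for existence and multiplicity. It is yes for the least energy solution, and there we find the optimal constant.

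Write $r=|x|$, $\ell_-=\liminf_{r\to\infty}V(r)$ and $\ell_+=\limsup_{r\to\infty}V(r)$. Let $2^*=2N/(N-2)$, with $2^*=\infty$ if $N=2$. Our assumptions are the following.
\begin{itemize}
\item[$(V_2)$] $\max_{0\le s\le1}|V(r+s)-V(r)|\to0$ as $r\to\infty$.
\item[$(g_1)$] $g\in C(\R)$ and $g(t)=o(t)$ as $t\to0$.
\item[$(g_2)$] If $N\ge3$, then $\limsup_{|t|\to\infty}g(t)t/|t|^{2\cdot2^*}\le0$. If $N=2$, then $\limsup_{|t|\to\infty}g(t)te^{-\alpha t^4}\le0$ for every $\alpha>0$.
\item[$(g_3)$] There are $\xi_-<0<\xi_+$ with $2G(\xi_\pm)>\ell_+\xi_\pm^2$.
\item[$(g_4)$] $g(t)t>2G(t)$ for those $t\in[\xi_-,\xi_+]\setminus\{0\}$ with $\ell_-\le2G(t)/t^2\le\ell_+$.
\end{itemize}
Conditions $(g_1)$--$(g_3)$ are of Berestycki--Lions type \cite{BL}. We also consider
\begin{equation}\label{Pl}
-\lambda\bigl(\Delta u+u\Delta(u^2)\bigr)+V(x)u=g(u),\qquad\lambda>0,
\end{equation}
which is \eqref{P} with the potential $V(\sqrt\lambda\,x)$ after rescaling.

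By a \emph{solution} we mean a nontrivial radial $C^2$ solution that tends to $0$ at infinity. Solutions decay exponentially and have only simple zeros (Lemma \ref{decay}). A solution has \emph{type} $(k,\sigma)$, where $k\ge0$ and $\sigma=\pm1$, if it has exactly $k$ zeros in $0<r<\infty$ and $\sigma u(0)>0$. Let $\mathcal N_k^\sigma$ be the set of solutions of \eqref{P} of this type.

\begin{Theorem}\label{T1}
Assume $(V_1)$ and $(g_1)$--$(g_3)$.
\begin{enumerate}
\item For almost every $\lambda>0$, equation \eqref{Pl} has solutions of every type.
\item If $(V_2)$ and $(g_4)$ also hold, then \eqref{P} has solutions of every type, and $\mathcal J$ attains its infimum on each $\mathcal N_k^\sigma$.
\end{enumerate}
\end{Theorem}

The proof has three ingredients.

First, without oddness or a Nehari manifold we need another way to prescribe the nodes. On large balls we iterate an operator that lowers the energy and creates no sign changes, and a Brouwer degree keeps exactly $k$ of them. The underlying property of Green operators is classical \cite{GK}. For flows that control the zero number see \cite{CMT,BPQ}, and for its combination with a degree see \cite{BF}.

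Second, the monotonicity trick of Struwe \cite{St} and Jeanjean \cite{Je} gives, for almost every $\lambda$, gradient bounds independent of the ball. This proves part (1).

Third, to reach $\lambda=1$ we need an a priori estimate, and this is the main new point. Far from the origin, a solution with at most $k$ nodes has an almost nonpositive Hamiltonian, since otherwise it would oscillate too often. Its energy there consequently controls its gradient. On the remaining ball we use the Pohozaev identity without differentiating $V$.

\begin{Remark}
$(V')$ implies $(V_2)$, and $(AR)$ implies $(g_3)$ and $(g_4)$. Condition $(V_2)$ also holds for $V=2+\sin\sqrt r$, and for every $V$ with a limit at infinity, even a nowhere differentiable one. Besides subcritical powers, one may take $g(t)=t^3-t^5$ when $\ell_+<3/16$.
\end{Remark}

We next minimize over all sign-changing solutions at once. For $2<\mu<4$ put
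\[\theta_\mu=\frac{2(\mu-2)}{4-\mu}.\]

\begin{Theorem}\label{T2}
Assume $(V_1)$, $(g_1)$, $(g_2)$ and $(AR)$. If $\mu<4$, assume also that $V$ is locally absolutely continuous for large $r$ and that, in the essential sense,
\[\limsup_{r\to\infty}\frac{rV'(r)}{V(r)}<\theta_\mu.\]
Then each $\mathcal N_k^\sigma$ is nonempty, and $\inf_{\mathcal N_k^\sigma}\mathcal J$ is attained and tends to $+\infty$ with $k$. In particular, \eqref{P} has a solution of least energy among all radial sign-changing solutions.
\end{Theorem}

\begin{Remark}
Compared with $(V')$, the bound is imposed only at infinity, there is no integrability condition, and the constant is larger by the factor $2\mu/(4-\mu)>2$. The radial weak solutions in \cite{ZLTZ} are solutions in our sense by standard regularity, so Theorem \ref{T2} contains \cite[Theorem 1.1]{ZLTZ}. The case $\mu=4$ contains \cite[Theorems 1.2 and 1.3]{ZLTZ}.
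\end{Remark}

The last theorem shows that $\theta_\mu$ cannot be increased, that $(g_4)$ cannot be omitted, and that ``almost every'' in Theorem \ref{T1} cannot be replaced by ``every''.

\begin{Theorem}\label{T3}
Let $N\ge2$.
\begin{enumerate}
\item Let $g(t)=|t|^{p-2}t$ with $2<p<4$, and let $\theta>\theta_p$. There is a Lipschitz $V$ satisfying $(V_1)$ and $|rV'|\le\theta V$ such that $\mathcal J$ is unbounded below on the sign-changing solutions of \eqref{P}.
\item There are $V$ and an odd $g$ satisfying $(V_1)$, $(V_2)$ and $(g_1)$--$(g_3)$ such that $\mathcal N_k^\sigma=\emptyset$ for all large $k$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
We do not know whether $(V_2)$ can be removed from Theorem \ref{T1}(2) for pure powers with $2<p<4$. The equality case in Theorem \ref{T2} is also left open.
\end{Remark}

Section 2 collects preliminary facts. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 3, 4 and 5.

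\section{Preliminaries}

Radial functions are regarded as functions of $r$. We write $d\nu=r^{N-1}dr$ and $|v|_2^2=\int_0^\infty v^2d\nu$. The letters $c,C$ denote positive constants.

Following \cite{LWW0,CJ}, we set $u=f(v)$, where $f'=(1+2f^2)^{-1/2}$ and $f(0)=0$. The inequalities below are standard \cite{CJ}, and the two identities follow by differentiation.

\begin{lemma}\label{f}
The function $f$ is a smooth odd diffeomorphism of $\R$, and
\[|f(t)|\le\min\{|t|,2^{1/4}|t|^{1/2}\},\quad|ff'|\le2^{-1/2},\quad(ff')'=f'^4,\quad(f/f')'=2-f'^2.\]
\end{lemma}

For $\ell\in\R$ let $H_\ell(t)=G(f(t))-\frac\ell2f^2(t)$ and $h_\ell=H_\ell'$. Put $H(r,t)=H_{V(r)}(t)$ and $h(r,t)=h_{V(r)}(t)$. Then \eqref{Pl} is equivalent to
\begin{equation}\label{D}
-\lambda\Bigl(v''+\frac{N-1}rv'\Bigr)=h(r,v),
\end{equation}
and $u$ and $v$ have the same type. The energy of \eqref{D} is
\[I_\lambda(v)=\int_0^\infty\Bigl(\frac\lambda2v'^2-H(r,v)\Bigr)d\nu,\]
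and $\mathcal J(u)=|S^{N-1}|\,I_1(v)$.

By $(V_1)$ and $(g_1)$, there are $\delta\in(0,1]$ and $a_0,a_1>0$ such that
\begin{equation}\label{h}
-a_1t^2\le h(r,t)t\le-a_0t^2\quad(|t|\le\delta),\qquad h(r,t)\sgn t\le\omega(|t|)\quad(t\in\R),
\end{equation}
where $\omega(m)=\max_{|t|\le m+\delta}g(f(t))f'(t)\sgn t$. By $(g_2)$ and Lemma \ref{f}, as $m\to\infty$ we have $\omega(m)=o(m^{2^*-1})$ if $N\ge3$, and $\omega(m)=o(e^{\alpha m^2})$ for every $\alpha>0$ if $N=2$.

\begin{lemma}\label{decay}
Let $\tilde h$ be continuous and satisfy \eqref{h}, and let $0<R\le\infty$. Let $v\not\equiv0$ be a radial classical solution of $-\lambda\Delta v=\tilde h(r,v)$ in $B_R$ with $v(r)\to0$ as $r\to R$. Then $v(0)\ne0$ and all zeros of $v$ are simple, including $R$ if it is finite. There is a largest $\rho$ with $|v(\rho)|=\delta$, and
\begin{equation}\label{exp}
0<|v(r)|\le\delta e^{-\sqrt{a_0/\lambda}\,(r-\rho)}\qquad(\rho\le r<R).
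\end{equation}
If $R=\infty$, then $v'$ also decays exponentially.
\end{lemma}

\begin{proof}
Where $|v|\le\delta$, we have $\lambda\Delta v=q(r)v$ with $a_0\le q\le a_1$. Uniqueness for this linear equation excludes $v=v'=0$ at any point. The maximum principle gives $\max|v|>\delta$ and excludes zeros in $[\rho,R)$. It also gives the upper bound in \eqref{exp}, whose right side is a supersolution. The decay of $v'$ follows from the equation.
\end{proof}

Suppose that $|v|$ has a local maximum $m$ at $y$, and that $0<|v|\le m$ on $[y,z)$. Integrating the equation from $y$ gives $-\lambda|v|'(r)\le\omega(m)(r-y)$ there. Hence
\begin{equation}\label{drop}
m-|v(z)|\le\frac{\omega(m)}{2\lambda}(z-y)^2.
\end{equation}

The next lemma reduces compactness to a gradient bound.

\begin{lemma}\label{comp}
Let $h_n$ be continuous, satisfy \eqref{h}, and converge to $h$ locally uniformly, and let $H_n(r,t)=\int_0^th_n(r,s)\,ds$. Let $\lambda_n\to\lambda>0$ and $R_n\to\infty$, where $R_n=\infty$ is allowed. Let $v_n$ be as in Lemma \ref{decay} for $(h_n,\lambda_n,R_n)$, extended by zero, with $|v_n'|_2$ bounded. Then, along a subsequence, $v_n$ converges in $C^1_{loc}[0,\infty)$ to a solution $v$ of \eqref{D}, the type of $v_n$ on $[0,R_n)$ equals the type of $v$, and
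\[\int_0^\infty\Bigl(\frac{\lambda_n}2v_n'^2-H_n(r,v_n)\Bigr)d\nu\to I_\lambda(v).\]
\end{lemma}

\begin{proof}
By \eqref{exp}, $|v_n|$ drops by a fixed amount on $[\rho_n,\rho_n+1]$. Thus $c\rho_n^{N-1}\le|v_n'|_2^2$, and $\rho_n\le\bar\rho$ for some $\bar\rho$. By the Cauchy--Schwarz inequality,
\[|v_n(r)|\le\delta+C\Bigl(\int_r^{\bar\rho}s^{1-N}ds\Bigr)^{1/2}\qquad(0<r\le\bar\rho).\]
Suppose that $m_n=\max|v_n|\to\infty$ along a subsequence. Let $z_n$ be the first point after a maximum point at which $|v_n|=m_n/2$. Then $z_n\le Cm_n^{-2/(N-2)}$ if $N\ge3$, and $z_n\le Ce^{-cm_n^2}$ if $N=2$. Now \eqref{drop} gives $m_n\le C\omega(m_n)z_n^2=o(m_n)$, a contradiction.

So $v_n$ is uniformly bounded. Since $\lambda_nr^{N-1}v_n'=-\int_0^rh_n(s,v_n)\,d\nu$, a subsequence converges in $C^1_{loc}[0,\infty)$ to a function $v$ satisfying \eqref{D}. The limit decays by \eqref{exp}, and it is nontrivial because $|v_n(\rho_n)|=\delta$. All interior zeros of $v_n$ and $v$ lie in $(0,\bar\rho)$, those of $v$ are simple, and $v(0)\ne0$. Hence the types agree for large $n$. The energies converge by \eqref{exp}, dominated convergence and the identity $\lambda_n|v_n'|_2^2=\int h_n(r,v_n)v_n\,d\nu$.
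\end{proof}

\begin{lemma}\label{poh}
Let $v$ be a solution of \eqref{D}, $u=f(v)$ and $R>0$. Then
\begin{equation}\label{Poh}
\begin{split}
N\int_0^R\Bigl(\frac\lambda2v'^2-H(r,v)\Bigr)d\nu={}&\int_0^R\Bigl(\lambda v'^2+\frac N2Vu^2+rVuu'\Bigr)d\nu\\
&-R^N\Bigl(\frac\lambda2v'(R)^2+G(u(R))\Bigr).
\end{split}
\end{equation}
If $\lambda\in[\frac12,2]$ and $|v(R)|+|v'(R)|\le b$, then
\begin{equation}\label{inner}
\int_0^R\Bigl(\frac\lambda2v'^2-H(r,v)\Bigr)d\nu\ge\frac1{4N}\int_0^Rv'^2d\nu-C(R,b).
\end{equation}
\end{lemma}

\begin{proof}
The function $F=\frac\lambda2v'^2+G(u)$ satisfies $F'=-\lambda(N-1)v'^2/r+Vuu'$. Integrating $(r^NF)'$ gives \eqref{Poh}. Lemma \ref{f} gives $|uu'|\le|v'|$, so \eqref{inner} follows from Young's inequality.
\end{proof}

\section{Proof of Theorem \ref{T1}}

In this section we assume $(V_1)$ and $(g_1)$--$(g_3)$, and we fix a type $(k,\sigma)$. Put $\eta_\pm=f^{-1}(\xi_\pm)$.

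\subsection{An approximating problem}
Let $h_n(r,\cdot)$ be the piecewise linear interpolant of $h(r,\cdot)$ at the points $j\delta/n$, $|j|\le n^2$, continued by constants. Then $h_n$ is continuous and bounded, satisfies \eqref{h}, and converges to $h$ locally uniformly. It is Lipschitz in $t$, uniformly in $r$. Fix $M=M_n$ larger than its Lipschitz constant.

Let $X$ be the space of radial functions in $H_0^1(B_n)$, with norm $\|v\|=|v'|_2$, and set
\[I_{n,\lambda}(v)=\frac\lambda2\|v\|^2-\int_0^nH_n(r,v)\,d\nu.\]
Using the Dirichlet Laplacian of $B_n$, define
\[T_sv=\Bigl(1-\frac{s\lambda}M\Delta\Bigr)^{-1}\Bigl(v+\frac sMh_n(r,v)\Bigr)\quad(0\le s\le1),\qquad T=T_1.\]
The fixed points of $T$ solve $-\lambda\Delta v=h_n(r,v)$ in $B_n$. Also $T_0$ is the identity and $T_s0=0$.

\begin{lemma}\label{T}
The map $(s,v)\mapsto T_sv$ is continuous from $[0,1]\times X$ to $X$. The operator $T$ is compact, and some iterate $T^m$, $m\ge1$, is continuous from $X$ to $C^1(\overline B_n)$. Moreover,
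\begin{equation}\label{desc}
I_{n,\lambda}(Tv)\le I_{n,\lambda}(v)-\frac\lambda2\|Tv-v\|^2.
\end{equation}
\end{lemma}

\begin{proof}
The operators $(1-\tau\Delta)^{-1}$, $\tau\ge0$, form a strongly continuous family of contractions of $X$, and their norm from $L^2$ to $X$ is $O(\tau^{-1/2})$. This gives the continuity. The map $v\mapsto v+h_n(r,v)/M$ is Lipschitz on every $L^q$. Compactness and the claim on $T^m$ therefore follow from $W^{2,q}$ estimates and Sobolev embeddings.

For $z=Tv-v$, the definition of $T$ gives $\langle I_{n,\lambda}'(v),z\rangle=-\lambda\|z\|^2-M|z|_2^2$. We also have
\[I_{n,\lambda}(v+z)\le I_{n,\lambda}(v)+\langle I_{n,\lambda}'(v),z\rangle+\frac\lambda2\|z\|^2+\frac M2|z|_2^2,\]
and \eqref{desc} follows.
\end{proof}

\subsection{Invariant sets of the descending iteration}
Functions in $X$ are continuous on $(0,n]$. For $j\ge0$ and $\varsigma=\pm1$, let $\mathcal A_j^\varsigma$ be the set of $v\in X$ for which there are $0<r_0<\dots<r_j<n$ with
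\[\varsigma(-1)^iv(r_i)\ge0\qquad(0\le i\le j).\]
Define
\[\mathcal C=X\setminus(\mathcal A_{k+1}^{+1}\cup\mathcal A_{k+1}^{-1}),\qquad\mathcal S=\mathcal C\cap\mathcal A_k^\sigma.\]
A function in $\mathcal C$ has at most $k$ zeros in $(0,n)$, since $k+1$ zeros and any further point would form an alternation.

\begin{lemma}\label{inv}
If $T_sv\in\mathcal A_j^\varsigma$, then $v\in\mathcal A_j^\varsigma$. Hence $T_s\mathcal C\subset\mathcal C$, and if $v\in\mathcal C$ and $T^mv\in\mathcal S$, then $v\in\mathcal S$.
\end{lemma}

\begin{proof}
Let $s>0$, $\tau=s\lambda/M$, $w=T_sv$ and $\phi=v+sh_n(r,v)/M$. By the choice of $M$, $\phi$ and $v$ have the same sign at every point. Let $\psi>0$ be a regular radial solution of $\tau\Delta\psi=\psi$. Green's formula on $B_r$ gives
\[-\tau r^{N-1}\psi^2\,(w/\psi)'=F(r):=\int_0^r\psi\phi\,d\nu.\]
Suppose that $\varsigma(-1)^iw(r_i)\ge0$ for $0\le i\le j$. Put $r_{j+1}=n$, where $w$ vanishes. The mean value theorem for $w/\psi$ gives $y_i\in(r_i,r_{i+1})$ with $\varsigma(-1)^iF(y_i)\ge0$. Put $y_{-1}=0$, where $F$ vanishes. The mean value theorem for $F$ gives $t_i\in(y_{i-1},y_i)$ with $\varsigma(-1)^i\phi(t_i)\ge0$ for $0\le i\le j$.
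\end{proof}

Fix $0<s_0<\dots<s_k<1$ and let $\Pi v=(v(s_0),\dots,v(s_k))$. The map $\Pi$ is continuous on $X$ and does not vanish on $\mathcal C$. Let $D$ be the open unit ball of $\R^{k+1}$, and let $\Gamma_{n,\lambda}$ be the set of $\gamma\in C(\overline D,X)$ with
\[\gamma(0)=0,\quad\gamma(\overline D\setminus\{0\})\subset\mathcal C,\quad I_{n,\lambda}\circ\gamma<0\text{ on }\partial D,\quad\deg(\Pi\circ\gamma,D,0)\ne0.\]
By Lemmas \ref{T} and \ref{inv}, and the homotopy $\Pi\circ T_s\circ\gamma$, this class is invariant under $\gamma\mapsto T\circ\gamma$. Set
\[c_n(\lambda)=\inf_{\gamma\in\Gamma_{n,\lambda}}\ \sup_{\gamma(\overline D)\cap\mathcal S}I_{n,\lambda}.\]

\begin{lemma}\label{level}
For every $b>0$ there is $C_b$ such that, for all large $n$, the function $c_n$ is nondecreasing on $(0,b]$ and takes values in $(0,C_b]$.
\end{lemma}

\begin{proof}
As $\lambda$ grows, $I_{n,\lambda}$ increases and $\Gamma_{n,\lambda}$ shrinks. This gives the monotonicity.

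\emph{Lower bound.} We have $H_n(r,t)\le C|t|^q$ for a fixed $q\in(2,2^*)$. So there is $\varrho>0$, depending on $n$ and $\lambda$, with $I_{n,\lambda}(v)\ge\frac\lambda4\|v\|^2$ for $\|v\|\le\varrho$. Given $\gamma\in\Gamma_{n,\lambda}$, let $O=\{a:\|\gamma(a)\|<\varrho\}$. Then $0\in O$ and $\overline O\subset D$, so $\deg(\Pi\circ\gamma,O,0)\ne0$ by excision. Therefore $\Pi\gamma(\partial O)$ meets the ray spanned by $\sigma(1,-1,\dots,(-1)^k)$. This gives a point of $\gamma(\overline D)\cap\mathcal S$ of norm $\varrho$, and $c_n(\lambda)\ge\lambda\varrho^2/4$.

\emph{Upper bound.} We use dilated plateau functions, in the spirit of \cite{BL}. Choose $\ell>\ell_+$ with $H_\ell(\eta_\pm)>0$. For $a\in\overline D$ put
\[p_a(r)=\sum_{i=0}^ka_ir^i,\qquad w_a(r)=\max\bigl\{\eta_-,\min\{\eta_+,\beta(1-r)^+p_a(r)\}\bigr\}.\]
As $\beta\to\infty$, the measure of $\{r\in(0,1):w_a(r)\notin\{\eta_-,\eta_+\}\}$ tends to $0$, uniformly for $a\in\partial D$ by compactness. Fix $\beta$ so that $\int_0^1H_\ell(w_a)\,d\nu\ge c>0$ on $\partial D$. Since $V\le\ell$ outside a ball,
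\[I_b(w_a(\cdot/L))\le CL^{N-2}-cL^N+C\qquad(a\in\partial D).\]
Fix $L$ so that the right side is less than $-1$. As $n\to\infty$, $I_{n,b}(w_a(\cdot/L))\to I_b(w_a(\cdot/L))$ uniformly on $\overline D$. For large $n$ let
\[\gamma(a)(r)=w_a(r/L)+\epsilon_n(n-r)p_a(r/L).\]
If $\epsilon_n>0$ is small enough, then $I_{n,b}\circ\gamma$ is negative on $\partial D$ and bounded on $\overline D$ independently of $n$.

On $(0,n)$, $\gamma(a)$ has the sign of $p_a(\cdot/L)$. A nonzero polynomial of degree at most $k$ cannot alternate weakly at $k+2$ points. Indeed, its divided difference at these points vanishes and is a sum of terms of one sign, so all $k+2$ values would be zero. Thus $\gamma(a)\in\mathcal C$ for $a\ne0$. Finally, the components of $\Pi\circ\gamma$ have the same signs as those of the linear isomorphism $a\mapsto(p_a(s_i/L))_i$. The linear homotopy shows that the degree is $\pm1$. Hence $\gamma\in\Gamma_{n,b}$.
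\end{proof}

\subsection{Nodal solutions for almost every parameter}

\begin{lemma}\label{ball}
Let $n$ be large and let $c_n$ be differentiable at $\lambda\in(0,b)$. Then $-\lambda\Delta v=h_n(r,v)$ has a solution $v\in X$ of type $(k,\sigma)$ on $[0,n)$ with
\[I_{n,\lambda}(v)=c_n(\lambda),\qquad\|v\|^2\le2c_n'(\lambda)+4.\]
\end{lemma}

\begin{proof}
Let $d_j\downarrow0$ and $\lambda_j=\lambda+d_j$. Choose $\gamma_j\in\Gamma_{n,\lambda_j}\subset\Gamma_{n,\lambda}$ with $I_{n,\lambda_j}\le c_n(\lambda_j)+d_j$ on $\gamma_j(\overline D)\cap\mathcal S$. Let $T$ be the operator for the parameter $\lambda$. Since $T^m\circ\gamma_j\in\Gamma_{n,\lambda}$, there is $v_j\in\gamma_j(\overline D)$ with $T^mv_j\in\mathcal S$ and $I_{n,\lambda}(T^mv_j)\ge c_n(\lambda)-d_j$. Then $v_j\ne0$, so $v_j\in\mathcal C$, and Lemma \ref{inv} gives $v_j\in\mathcal S$. By \eqref{desc},
\[c_n(\lambda)-d_j\le I_{n,\lambda}(Tv_j)\le I_{n,\lambda}(v_j)\le I_{n,\lambda_j}(v_j)\le c_n(\lambda_j)+d_j.\]
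As $I_{n,\lambda_j}(v_j)-I_{n,\lambda}(v_j)=\frac12d_j\|v_j\|^2$, we get $\|v_j\|^2\le2c_n'(\lambda)+4+o(1)$. By \eqref{desc} again, $\|Tv_j-v_j\|\to0$. Since $T$ is compact, a subsequence of $v_j$ converges to some $v=Tv$, and $I_{n,\lambda}(v)=c_n(\lambda)>0$.

By Lemma \ref{decay}, $v(0)\ne0$ and all zeros of $v$ in $(0,n]$ are simple. Since $T^mv_j\to v$ in $C^1(\overline B_n)$, for large $j$ the function $T^mv_j$ has only simple zeros and has the same type as $v$. Being in $\mathcal C$, it has at most $k$ zeros in $(0,n)$. Being in $\mathcal A_k^\sigma$, it alternates weakly at $k+1$ points, starting with the sign $\sigma$. Its zeros are simple, so moving these points slightly makes the alternation strict. Its type is therefore $(k,\sigma)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}(1)]
By Lemma \ref{level} and Fatou's lemma,
\[\int_0^b\liminf_{n\to\infty}c_n'(\lambda)\,d\lambda\le C_b.\]
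So for almost every $\lambda\in(0,b)$, the solutions from Lemma \ref{ball} have bounded gradient norms along a subsequence. By Lemma \ref{comp},
\begin{equation}\label{ae}
\text{for a.e. $\lambda\in(0,b)$, \eqref{D} has a solution of type $(k,\sigma)$ with $I_\lambda\le C_b$.}
\end{equation}
It remains to take the union of the exceptional sets over $b\in\mathbb N$ and over all types.
\end{proof}

\subsection{An a priori estimate}
We first record a fact about the limit equation.

\begin{lemma}\label{osc}
Let $w$ be a bounded solution of $-\lambda w''=h_\ell(w)$ on $[0,\infty)$ with $\frac\lambda2w'^2+H_\ell(w)\equiv e>0$. Suppose that $th_\ell(t)>0$ for every $t$ in the closure of the range of $w$ with $H_\ell(t)=e$. Then $w$ has infinitely many zeros, all simple.
\end{lemma}

\begin{proof}
At a zero, $\lambda w'^2=2e>0$. Suppose that $w>0$ on a half-line; the other sign is similar. At each critical point there, $H_\ell(w)=e$, so $w''<0$. Hence $w$ is eventually monotone and has a limit $t$. The equation and the first integral give $h_\ell(t)=0$ and $H_\ell(t)=e$, contrary to the hypothesis.
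\end{proof}

\begin{lemma}\label{apriori}
Assume also $(V_2)$ and $(g_4)$. There is $C(k)$ such that every solution $v$ of \eqref{D} with $\lambda\in[\frac12,2]$ and at most $k$ zeros satisfies
\[I_\lambda(v)\ge\frac1{4N}|v'|_2^2-C(k).\]
\end{lemma}

\begin{proof}
Let $J=[\eta_-,\eta_+]$. There are $\epsilon_0,R_0>0$ such that, for $r\ge R_0$, we have $H(r,\eta_\pm)>\epsilon_0$ and
\begin{equation}\label{nd}
t\in J,\quad0<H(r,t)\le\epsilon_0\quad\Longrightarrow\quad h(r,t)\sgn t\ge\epsilon_0.
\end{equation}
The first assertion follows from $(g_3)$. For the second, note that $H(r,t)>0$ forces $|t|>\delta$. If \eqref{nd} failed for all $\epsilon_0$ and $R_0$, a passage to the limit would give $\ell\in[\ell_-,\ell_+]$ and $t\in J\setminus\{0\}$ with $H_\ell(t)=0$ and $th_\ell(t)\le0$. For $\xi=f(t)$ this means $g(\xi)\xi\le\ell\xi^2=2G(\xi)$, contrary to $(g_4)$.

Put
\[E(r)=\frac\lambda2v'(r)^2+H(r,v(r)),\]
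so that $E(r)\to0$ as $r\to\infty$. Suppose that $E\le\epsilon_0$ on $[R,\infty)$, where $R\ge R_0$. Then $v$ cannot take the values $\eta_\pm$ there, and since $v\to0$,
\begin{equation}\label{box}
v\in J\quad\text{and}\quad|v'|\le C_0\qquad\text{on }[R,\infty),
\end{equation}
with $C_0$ depending only on $V$ and $g$.

{\bf Step 1.} \emph{For every $\epsilon\in(0,\epsilon_0)$ there is $R=R(k,\epsilon)\ge R_0$ such that $E<\epsilon$ on $[R,\infty)$.}

Otherwise there are solutions $v_n$, with parameters $\lambda_n\in[\frac12,2]$ and at most $k$ zeros, for which the last point $r_n$ with $E(r_n)=\epsilon$ tends to infinity. Along a subsequence, $\lambda_n\to\lambda$ and, by $(V_2)$, $V(r_n+\cdot)$ converges locally uniformly to a constant $\ell$. By \eqref{box} and \eqref{D}, we may assume that $v_n(r_n+\cdot)\to w$ in $C^1_{loc}[0,\infty)$. The limit takes values in $J$ and satisfies
\[-\lambda w''=h_\ell(w),\qquad\frac\lambda2w'^2+H_\ell(w)=\epsilon.\]
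By \eqref{nd}, Lemma \ref{osc} applies to $w$. Hence $v_n$ has more than $k$ zeros for large $n$, a contradiction.

{\bf Step 2.} \emph{There is $c_0>0$, independent of $\epsilon$ and $v$, such that, after enlarging $R$ independently of $v$,}
\begin{equation}\label{move}
r\ge R,\quad H(r,v(r))>0\quad\Longrightarrow\quad\int_r^{r+1}v'(s)^2ds\ge c_0.
\end{equation}

At such a point, $|h(r,v(r))|\ge\epsilon_0$ by Step 1 and \eqref{nd}. By $(V_1)$ and $(V_2)$, $h$ is uniformly continuous on $[0,\infty)\times J$. So by \eqref{box} there is $d\in(0,1]$, depending only on $V$ and $g$, such that $|h(s,v(s))|\ge\epsilon_0/2$ on $[r,r+d]$. Take $R$ with $(N-1)C_0/R\le\epsilon_0/8$. Then \eqref{D} gives $|v''|\ge\epsilon_0/8$ on $[r,r+d]$, and \eqref{move} holds with $c_0=(\epsilon_0/8)^2d^3/12$.

{\bf Step 3.} Fix $\epsilon<\min\{\epsilon_0,c_0/8\}$ and the corresponding $R$. By Steps 1 and 2,
\[H(r,v(r))\le\frac18\int_r^{r+1}v'(s)^2ds\qquad(r\ge R).\]
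Multiply by $r^{N-1}$, use $r\le s$, and apply Fubini's theorem. This gives $\int_R^\infty H(r,v)\,d\nu\le\frac18\int_R^\infty v'^2d\nu$, and therefore
\[\int_R^\infty\Bigl(\frac\lambda2v'^2-H(r,v)\Bigr)d\nu\ge\frac18\int_R^\infty v'^2d\nu.\]
By \eqref{box}, the estimate \eqref{inner} applies on $[0,R]$. Adding the two inequalities proves the lemma.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}(2)]
By \eqref{ae} with $b=2$, there are $\lambda_n\to1$ and solutions $v_n$ of type $(k,\sigma)$ with $I_{\lambda_n}(v_n)\le C_2$. Lemma \ref{apriori} bounds $|v_n'|_2$. Lemma \ref{comp}, with $h_n=h$ and $R_n=\infty$, then gives a solution of type $(k,\sigma)$ for $\lambda=1$. The same two lemmas, applied to a minimizing sequence in $\mathcal N_k^\sigma$, show that the infimum is attained.
\end{proof}

\section{Proof of Theorem \ref{T2}}

For a solution $v$ of \eqref{D} and $u=f(v)$, put
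\[A=\lambda|v'|_2^2,\qquad A_0=\lambda|u'|_2^2,\qquad B=\int_0^\infty Vu^2d\nu,\qquad P=\int_0^\infty G(u)\,d\nu.\]
Then $I_\lambda(v)=\frac12(A+B)-P$. Testing \eqref{D} with $f(v)/f'(v)$, as in \cite{ZLTZ}, gives
\begin{equation}\label{neh}
2A-A_0+B=\int_0^\infty g(u)u\,d\nu\ge\mu P.
\end{equation}
Hence
\begin{equation}\label{id1}
\mu I_\lambda(v)\ge A_0+\frac{\mu-2}2B-\frac{4-\mu}2A.
\end{equation}
Letting $R\to\infty$ in \eqref{Poh}, we also have
\begin{equation}\label{id2}
NI_\lambda(v)=A+\frac12\int_0^\infty V\,(r^Nu^2)'\,dr.
\end{equation}

\begin{lemma}\label{all}
Under the hypotheses of Theorem \ref{T2}, for every $b$ the norm $|v'|_2$ is bounded on the set of all solutions of \eqref{D} with $\lambda\in[\frac12,2]$ and $I_\lambda(v)\le b$.
\end{lemma}

\begin{proof}
{\bf Case 1:} $\mu=4$. By \eqref{id1}, $A_0+B\le4b$. Thus $r^{N-1}u(r)^2\le2|u|_2|u'|_2\le C$, and there is $R=R(b)\ge1$ with $|v|\le\delta$ on $[R,\infty)$. There $H(r,v)\le0$, and $v$ solves a linear equation with bounded coefficients, so $v'(R)$ is bounded as well. Now \eqref{inner} gives $b\ge\frac1{4N}|v'|_2^2-C$.

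{\bf Case 2:} $\mu<4$. Choose $0<\theta'<\theta<\theta_\mu$ and $R\ge1$ such that $V$ is locally absolutely continuous and $rV'\le\theta'V$ a.e. on $[R,\infty)$. In \eqref{id2}, use $|uu'|\le|v'|$ on $[0,R]$ and integrate by parts on $[R,\infty)$. This gives
\[NI_\lambda(v)\ge A-\frac{\theta'}2B-C\sqrt A-Cu(R)^2.\]
Moreover $|u(R)|^3\le3\int_R^\infty|u||v'|\,dr\le C\sqrt{AB}$. Adding $\theta/(\mu-2)$ times \eqref{id1}, we obtain
\[\Bigl(N+\frac{\theta\mu}{\mu-2}\Bigr)I_\lambda(v)\ge\Bigl(1-\frac\theta{\theta_\mu}\Bigr)A+\frac{\theta-\theta'}2B-C(1+A+B)^{2/3}.\]
Hence $A$ is bounded.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Since $(AR)$ implies $(g_3)$, statement \eqref{ae} holds. Repeat the proof of Theorem \ref{T1}(2) with Lemma \ref{all} in place of Lemma \ref{apriori}. This shows that each $\mathcal N_k^\sigma$ is nonempty and contains a minimizer. By Lemmas \ref{all} and \ref{comp}, any sequence of solutions of \eqref{P} with energy bounded above has a subsequence of constant type. So the minimal energies tend to $+\infty$ with $k$, and there is a smallest one among those with $k\ge1$.
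\end{proof}

\section{Proof of Theorem \ref{T3}}

In this section $\lambda=1$ and $I=I_1$.

\subsection{Optimality of the constant}
Let $g(t)=|t|^{p-2}t$ and $\kappa=\theta/\theta_p-1>0$. We shall fix large constants $\Lambda,E_1,S,E_2,K$, in this order. Take radii $R_i\ge1$ with $R_{i+1}>K^2R_i$ and $R_{i+1}/R_i\to\infty$, and define
\[V(r)=\Lambda\min\{r/R_i,\,K^2R_i/r\}^\theta\quad\text{on each }[R_i,K^2R_i],\qquad V=\Lambda\quad\text{elsewhere}.\]
Then $V$ is Lipschitz, satisfies $(V_1)$, and $|rV'|\le\theta V$.

Write $R=R_i$ and $R'=K^2R_{i-1}=o(R)$. We show that for all large $i$ there is a sign-changing solution with $I(v)\le-R^N$. Below, $c$ and $C$ depend only on $N,p,\theta,\Lambda$. The symbol $o(\cdot)$ refers to $i\to\infty$ with all five constants fixed.

\begin{proof}[\bf Proof of Theorem \ref{T3}(1)]
{\bf Step 1.} \emph{Choice of $\Lambda$.} Define $m>0$ by $f(m^2)^{p-2}=\Lambda$, so that $h(r,t)t\le0$ for $|t|\le m^2$. Take $\Lambda$ so large that $m\ge2$. Let $\psi$ be the odd continuous function that equals $t$ on $[0,m]$, is affine on $[m,m^2]$, and vanishes beyond $m^2$. For a solution $v$, testing with $\psi(v)$ gives $\int_{\{|v|\le m\}}v'^2d\nu\le A/(m-1)$. So for large $\Lambda$,
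\begin{equation}\label{small}
A_0\le\Bigl(\frac1{m-1}+f'(m)^2\Bigr)A\le\frac{\kappa(p-2)}{2\theta}A.
\end{equation}
Since $(ff')'=f'^4$, we can also arrange that $\partial_th\le-1$ for $|t|\le1$. Note that $h$ is globally Lipschitz in $t$, because $p<4$.

{\bf Step 2.} \emph{Shooting from infinity.} Let $R/2\le\rho\le\rho_2:=KR/2$. On $[\rho,\infty)$, the functions $0$ and $e^{\rho-r}$ are a subsolution and a supersolution of \eqref{D}. Hence there is a function $v_\rho$ satisfying \eqref{D} with
\[v_\rho(\rho)=1,\qquad0<v_\rho(r)\le e^{\rho-r}\quad(r\ge\rho).\]
It is unique by the maximum principle. It extends to $(0,\infty)$, possibly with a singularity at $0$, and its zeros are simple. By uniqueness and compactness, it depends continuously on $\rho$ in $C^1_{loc}(0,\infty)$.

Let $Z(\rho)$ be the number of zeros of $v=v_\rho$, and let $E=E_\rho=\frac12v'^2+H(r,v)$. Then
\begin{equation}\label{Ep}
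-E'=\frac{N-1}rv'^2+\frac12V'u^2,
\end{equation}
so $E$ is nonincreasing on $[R',KR]$.

Let $U$ be a component of $\{|v|>0\}$ or of $\{|v|>1\}$ with compact closure in $(0,\infty)$, and let $y$ be a maximum point of $|v|$ in $U$. The equation gives $|u(y)|^{p-2}\ge V(y)$, and so $|v(y)|\ge4$. Also $|u(y)|^p\ge pE(y)$. Since $\omega(t)\le Ct^{p/2-1}$ for $t\ge1$, estimate \eqref{drop} and Lemma \ref{f} give
\begin{equation}\label{len}
|U|\ge c|v(y)|^{\frac{4-p}4}\ge c|u(y)|^{\frac{4-p}2}\ge c\max\bigl\{V(y)^{1/\theta_p},\,E^+(y)^{\frac{4-p}{2p}}\bigr\}.
\end{equation}
In particular $|U|\ge c$, and $Z(\rho)$ is finite.

We claim that $\Phi(\rho)=\lim_{r\to0}r^{N-1}v_\rho'(r)$ exists and is continuous. Put $F=r^{N-1}v'$. For $r\le1$,
\[|F'(r)|\le C_Kr^{N-1}|v(r)|\le C_K\Bigl(|v(1)|+\int_r^1|F|\,ds\Bigr).\]
By Gronwall's inequality, $F$, $F'$ and $r^{N-1}v$ are bounded on $(0,1]$, locally uniformly in $\rho$. This proves the claim.

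If $\Phi(\rho)\ne0$, then $|v_\rho|$ increases to infinity as $r\downarrow0$. For nearby parameters there are then no zeros in a fixed interval $(0,r_0]$, so $Z$ is constant near $\rho$. If $\Phi(\rho)=0$, then $F(r)=-\int_0^rh(s,v)\,d\nu$. In that case a bound $v=O(r^{-j})$ with $j<N$ implies $v'=O(r^{1-j})$. Starting from $j=N-1$ and iterating, we find that $v_\rho$ is bounded and is a solution on $\R^N$.

{\bf Step 3.} \emph{For large $E_1$, the conditions $\Phi(\rho)=0$ and $E_\rho(R)\ge E_1$ imply $I(v_\rho)\le-R^N$.}

Here \eqref{neh} and \eqref{id1} are equalities with $\mu=p$. Combining \eqref{id1} and \eqref{id2} gives
\[\Bigl(N+\frac{\theta p}{p-2}\Bigr)I(v)=-\kappa A+\frac\theta{p-2}A_0+\frac12\int_0^\infty(\theta V-rV')u^2d\nu.\]
The last integrand vanishes on $[R,KR]$, and the interval $[KR,\infty)$ contributes $o(1)$. Since $V=\Lambda$ on $[R',R]$, Young's inequality bounds the contribution of $[0,R]$ by $\epsilon P+C_\epsilon R^N$ for large $i$. By \eqref{neh}, $(p-2)P\le2I(v)+A$. Using \eqref{small} and taking $\epsilon$ small, we obtain
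\[I(v)\le-cA+CR^N,\qquad P\le C(A+R^N).\]
On the other hand, $\frac12A+P\ge\int_{R/2}^RE\,d\nu\ge cE_1R^N$. Thus $A\ge(cE_1-C)R^N$, and the assertion follows. We now fix $E_1$.

{\bf Step 4.} \emph{There is $d>0$, independent of $S,E_2,K$, such that $E_\rho(R)=E_1$ implies $Z(\rho)\ge dR$.}

On $[R/2,R]$ we have $V=\Lambda$ and $0\le-E'\le C(E+1)/R$. So $E_1\le E\le C(E_1+1)$ there, and $(v,v')$ is bounded in terms of $E_1$. The lengths of the zero-free subintervals of $[R/2,R]$ are then also bounded in terms of $E_1$. Otherwise, translation and a passage to the limit would give a bounded solution of $-w''=h_\Lambda(w)$ on $[0,\infty)$ with positive first integral and no sign change. This contradicts Lemma \ref{osc}, because $H_\Lambda(t)>0$ implies $th_\Lambda(t)>0$.

{\bf Step 5.} \emph{We can choose $S$, $E_2>E_1$ and $K$ so that $E_{\rho_2}(R)\ge E_2$ and $Z(\rho_2)<dR$.}

Let $v=v_{\rho_2}$ and $K>4S\ge4$. Integrate \eqref{Ep} over $[\rho_2,\infty)$. The interval $[\rho_2,\rho_2+1]$ contributes at least $c/\rho_2$, while the set where $V'<0$ contributes an amount exponentially small in $R$. Hence $E>0$ on $[R',\rho_2]$.

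Put $e=E(\rho_2/2)$. We show that $e\ge c$. At points of $(\rho_2/2,\rho_2)$ where $|v|\ge1$, we have $-E'\ge c/\rho_2$ by \eqref{Ep}. These points therefore form a set of measure at most $C\rho_2e$. Where $|v|\le1$, we have $H\le0$, so $|v'|\ge\sqrt{2E}>0$. Number the components $J_1,\dots,J_q$ of $\{|v|<1\}\cap(\rho_2/2,\rho_2)$ from right to left. Each is followed on its right by a component of $\{|v|>1\}$, of length at least $c$ by \eqref{len}. Thus $E\ge cj/\rho_2$ on $J_j$. It follows that $q\le C\rho_2e$ and $|J_j|\le C(\rho_2/j)^{1/2}$. Adding all the lengths gives
\[\rho_2/2\le C\rho_2(e+\sqrt e),\]
so $e\ge c$.

On $[SR,KR/4]$, \eqref{Ep} now gives
\[-rE'\ge c(v'^2+u^2)\ge c\min\{E,1\}\ge c.\]
Hence $E(SR)\ge c\log(K/(4S))$. Given $S$ and $E_2$, we can therefore take $K$ so large that $E\ge E_2$ on $[R',SR]$.

We count zeros with \eqref{len}. There are $o(R)$ zeros in $(0,R']$, and at most $1+CSRE_2^{-(4-p)/(2p)}$ in $[R',SR]$. There are at most $1+CR(2^jS)^{-\kappa}$ zeros in $[2^jSR,2^{j+1}SR]\cap(0,\rho_2]$, and none beyond $\rho_2$. Therefore
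\[Z(\rho_2)\le CR\bigl(S^{-\kappa}+SE_2^{-\frac{4-p}{2p}}\bigr)+o(R).\]
It suffices to choose $S$ large, then $E_2$, then $K$.

{\bf Step 6.} \emph{Conclusion.} We have $E_{R/2}(R)=o(1)$ and $E_{\rho_2}(R)>E_1$. Let $\rho_1$ be the largest $\rho<\rho_2$ with $E_\rho(R)=E_1$. By Steps 4 and 5, $Z(\rho_1)\ne Z(\rho_2)$. By Step 2, $\Phi$ has a first zero $\rho_*$ in $[\rho_1,\rho_2]$. Since $E_{\rho_*}(R)\ge E_1$, Step 3 gives $I(v_{\rho_*})\le-R^N$.

It remains to see that $v_{\rho_*}$ changes sign. This is clear if $\rho_*=\rho_1$. Otherwise $Z(\rho)=Z(\rho_1)\ge2$ for $\rho_1\le\rho<\rho_*$, so by \eqref{len} each such $v_\rho$ vanishes in $[c,\rho_2]$. The limit $v_{\rho_*}$ then has a zero there, and this zero is simple.
\end{proof}

\subsection{An equation with finitely many nodal types}
We choose $V$ and $g$ so that all solutions satisfy a first order equation outside a fixed ball.

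\begin{proof}[\bf Proof of Theorem \ref{T3}(2)]
Let $\alpha=(2N-3)/4$ and $b=\alpha(\alpha-N+2)$. The planar system
\[\dot t=z,\qquad\dot z=(N-2)z+bf(t)f'(t)\]
has the eigenvalues $\alpha>0$ and $\alpha-\frac12$ at the origin. Its strong unstable manifold is a smooth graph $z=\phi_1(t)=\alpha t+O(t^2)$. So for some $\beta>0$,
\[\phi_1>0\quad\text{and}\quad\phi_1\phi_1'-(N-2)\phi_1=bff'\qquad\text{on }(0,2\beta].\]
Let $Y>0$ solve $Y'=(N-1)Y/\phi_1$, and put
\[\phi_0(t)=\frac{Y(t)}{\phi_1(t)}\int_t^\beta\frac{ff'}Y\,ds.\]
Then $(\phi_0\phi_1)'-(N-1)\phi_0=-ff'$ and $\phi_0(2\beta)<0$. As $t\to0$, we have $Y\sim ct^{(N-1)/\alpha}$ with $(N-1)/\alpha>2$, so $\phi_0(t)/t\to1/(N-1-2\alpha)=2$. The equation for $\phi_0$ then gives $\phi_0'(t)\to2$. Thus $\phi_0\in C^1[0,2\beta]$.

Define $g$ on $[0,f(2\beta)]$ by $g(f)f'=4ff'-\phi_0\phi_0'$. Extend it to an odd continuous function that equals $|t|t$ for large $|t|$. Let $\phi(r,t)=\phi_0(t)+\phi_1(t)/r$, and set
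\[V(r)=4-\frac1r+\frac b{r^2}\quad(r\ge r_0),\qquad V(r)=V(r_0)\quad(r\le r_0).\]
Here $r_0$ is so large that $V\ge1$ and $\phi(r,2\beta)<0$ for $r\ge r_0$. Then $(V_1)$, $(V_2)$ and $(g_1)$--$(g_3)$ hold, and $|h(r,t)|\le C|t|$. By construction,
\[-h(r,t)=\phi\phi_t-\phi_r-\frac{N-1}r\phi\qquad(r\ge r_0,\ 0\le t\le2\beta).\]

Let $v$ be a solution. By oddness and Lemma \ref{decay}, we may assume that $v>0$ near infinity. Let $(r_1,\infty)$ be the largest half-line in $(r_0,\infty)$ on which $0<v<2\beta$. There the function $y=v'+\phi(r,v)$ satisfies
\[y'=\Bigl(\phi_t(r,v)-\frac{N-1}r\Bigr)y.\]
As $r\to\infty$, the coefficient tends to $2$ and $y$ tends to $0$. Hence $y\equiv0$, that is, $v'=-\phi(r,v)$.

If $v(r_1)=0$, this gives a double zero. If $v(r_1)=2\beta$, it gives $v'(r_1)>0$. Both are impossible, so $r_1=r_0$ and all zeros of $v$ lie in $(0,r_0]$. Sturm comparison with $\Delta w+Cw=0$ bounds their number independently of $v$.
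\end{proof}

\end{document}
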